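\documentclass[preprint,showpacs,nofootinbib,prd,aps]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\n}{\mathbf{n}}

\begin{document}

\title{Reconstructing the nonfemtoscopic baseline of like-sign pion
correlations in $p+p$ collisions from measured pair spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An exact relation between the nonfemtoscopic correlations of like-sign
and unlike-sign pions is derived for a wide class of cluster models. At
fixed pair four-momentum the two pair densities, suitably normalized,
differ only in their lowest spherical harmonics. This holds at any
multiplicity, with exact energy-momentum conservation, and for any
mixture of minijet clusters and event-by-event fluctuations. The relation
gives the like-sign baseline as an explicit combination of measured
spectra, with no event generator and no assumed dependence on $q_{inv}$.
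We prove that the error bound of this formula is the best possible one,
and extend the bound to nonlocal charge conservation. For an ellipsoidal
femtoscopic peak of unknown profile, the baseline has a unique
continuation to the lowest relative momenta.
\end{abstract}

\pacs{13.85.Hd, 25.75.Gz}
\maketitle

\section{Introduction}

Correlation femtoscopy obtains the size of a particle-emitting region
from the Bose-Einstein enhancement of identical pion pairs with close
momenta (see Ref.~\cite{Review} for a review). The enhancement is counted
from a baseline, the correlation function that the same pions would have
if they were distinguishable. In $p+p$ collisions the baseline is far
from flat. Minijets and conservation laws produce structures whose width
is comparable to that of the Bose-Einstein peak, and the extracted radii
depend on how these structures are removed \cite{Alice,Alice1,CL}.

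Akkelin and Sinyukov \cite{AS} described the baseline by an analytical
model with Gaussian two-particle clusters and transverse momentum
conservation. The strength of the cluster term was fitted to ALICE data
for unlike-sign pairs, and separately to the PHOJET generator for
like-sign pairs. They also argued that fluctuating hydrodynamic initial
conditions can give similar unlike-sign correlations together with a
different like-sign baseline. The baseline thus remained undetermined as
long as the production mechanism was unknown.

Later work has refined the estimates. The interplay of clusters with
quantum statistics was studied in Ref.~\cite{SS}, and relativistic
thermal clusters in Ref.~\cite{BB}. Conservation corrections to cumulants
are now available for general correlated systems \cite{SAM}. In data
analysis, the baseline is parametrized with the help of a generator
\cite{Gracz}, suppressed by selecting spherical events \cite{AliceS}, or
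inferred from unlike-sign pairs. In the last approach, the cluster
subtraction method of CMS assumes that the like-sign and unlike-sign
cluster terms have the same shape and fits their ratio \cite{CMS1}. The
hybrid method of ATLAS and CMS converts one term into the other by rules
taken from simulations \cite{ATLAS,CMS2}. To our knowledge, none of these
procedures comes with a proven bound on its error.

In what follows we show that the baseline can be calculated from the
measured pair spectra without deciding between the mechanisms. We build
on two observations from the theory of charge balance functions
\cite{BDP}. Pairs from different neutral clusters cancel in the
difference of unlike-sign and like-sign densities (see, e.g.,
Ref.~\cite{Bialas}). Also, as Pratt and Cheng noted \cite{PC}, thermal
emission with local charge conservation makes this difference isotropic
in the pair rest frame. The effect of charge balance on femtoscopy was
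later calculated in a blast-wave model \cite{PM}. We generalize the two
observations to an exact selection rule, which allows for anisotropic
decays, correlations between clusters, and exact conservation of
four-momentum. We then use the rule to solve the inverse problem. In the
rest frame of a fast pair the Bose-Einstein peak is confined to a narrow
belt of directions, and the data outside the belt fix the baseline inside
it.

The main result is the formula (\ref{rec}) with the optimal error bound
(\ref{bound}). We also continue the baseline to the lowest relative
momenta, where the belt covers all directions. Finally, we turn the
heuristic ambiguity of Ref.~\cite{AS} into an exact one, show that the
formula resolves it, and bound the corrections that arise when charge is
not conserved locally. The work is analytical, and no fit to data is
made.

\section{Definitions and kinematics of two-particle correlations}

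Let $\rho^{ab}(p_1,p_2)$ be the inclusive density of ordered pairs of
pions with charges $a$ and $b$, taken with respect to
$d^3p_1d^3p_2/E_1E_2$ and corrected for efficiency and final state
interactions. The measured unlike-sign and like-sign densities are
\begin{equation}
U=\tfrac12(\rho^{+-}+\rho^{-+}),\qquad
L=\tfrac12(\rho^{++}+\rho^{--}).
\end{equation}
We denote by $B$ the like-sign density for distinguishable pions. As in
Refs.~\cite{AS,CMS1,ATLAS,CMS2}, we take $U$ to be unaffected by
symmetrization; the error of this step is included in Sec.~\ref{sec:rec}.
With $\rho_{mix}$ the product of single-particle densities, the
correlation functions are
\begin{equation}
C^{+-}=\frac{U}{\rho_{mix}},\qquad
C^{\pm\pm}=\frac{L}{\rho_{mix}},\qquad
C_{NF}=\frac{B}{\rho_{mix}},\qquad C_F=\frac{L}{B}.
\end{equation}
All pair densities are symmetric in $p_1$ and $p_2$, and we assume them
to be finite and continuous.

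Put $P=p_1+p_2$ and $q=p_1-p_2$. The four-vector $P$ fixes
$Q\equiv q_{inv}=(P^2-4m^2)^{1/2}$ and $k_T=|\mathbf{P}_T|/2$. In the
pair rest frame $q=(0,Q\n)$, where $\n$ is a unit vector. The pairs with
a given $P$ therefore form a sphere, and exchange of the two pions is the
reflection $\n\to-\n$. The out, side, and long components of $q$ in the
longitudinally comoving system are
\begin{equation}
\mathbf{q}=(q_o,q_s,q_l)=Q\,(\gamma n_o,n_s,n_l),\qquad
\gamma^2=1+\frac{4k_T^2}{4m^2+Q^2}.
\label{lcms}
\end{equation}

For the main result we need only one property of the femtoscopic peak,
namely that it dies out at large $q_o$. On each sphere we assume
\begin{equation}
|L-B|\le\epsilon \quad\text{for}\quad |q_o|\ge q_0 ,
\label{tail}
\end{equation}
where $q_0>0$ is a chosen cutoff and $\epsilon$ may depend on $P$. For
example, a Gaussian peak with intercept $\lambda\le1$ and $R_o\ge1$~fm
gives $\epsilon\le0.002\max L$ at $q_0=0.5$~GeV. An exponential peak with
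the same parameters gives $\epsilon\le0.007\max L$ at $q_0=1$~GeV.

By Eq.~(\ref{lcms}), the condition $|q_o|\ge q_0$ selects two caps,
\begin{equation}
|n_o|\ge b,\qquad b=\frac{q_0}{\gamma Q}.
\label{caps}
\end{equation}
We call the rest of the sphere the belt. The product $\gamma Q$ increases
with $Q$, so $b<1$ for all $Q>Q_c$, where
\begin{equation}
2Q_c^2=\sqrt{(4m_T^2-q_0^2)^2+16m^2q_0^2}-(4m_T^2-q_0^2),
\qquad m_T^2=m^2+k_T^2 .
\label{Qc}
\end{equation}
At large $k_T$, where minijets matter most, $Q_c$ is much smaller than
$q_0$. At $k_T=0.85$~GeV, the center of the highest bin of
Ref.~\cite{AS}, one finds $Q_c=0.085$~GeV for $q_0=0.5$~GeV and
$Q_c=0.20$~GeV for $q_0=1$~GeV. Thus, even well inside the
one-dimensional peak, each sphere with $Q>Q_c$ contains pairs that are
almost free of Bose-Einstein correlations.

\section{Pair densities of distinguishable pions}
\label{sec:rule}

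Let $\omega$ specify the type of an event: the number of particles, their
species and charges, their division into clusters, and any fluctuating
initial conditions. Its distribution $d\mu(\omega)$ is restricted only by
condition (i) below. A cluster may be a minijet, a resonance, a fluid
cell, or a single particle. We write the probability of an event as
\begin{equation}
dW=d\mu(\omega)\,w_\omega\prod_k\frac{d^3p_k}{E_k},\qquad
w_\omega=G_\omega(P_1,P_2,\ldots)\prod_c
A_{c,\omega}(\{p_k\}_{k\in c}).
\label{model}
\end{equation}
Here $P_c$ is the total four-momentum of cluster $c$, and
$A_{c,\omega}\ge0$ describes its decay. The factor $G_\omega\ge0$ is
arbitrary. It may contain $\delta^{(4)}(\sum_cP_c-P_{tot})$, cluster mass
spectra, flow, and recoil or collinear correlations between clusters.

We make two assumptions, in which $e_i=\pm1$ are the charges of the
charged pions.

(i) For pions $i$ and $j$ from different clusters, the average of
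$e_ie_j$ at given momenta and grouping of the charged pions is a constant
$\chi$, with $|\chi|<1$.

(ii) For two charged pions from the same cluster, $A_{c,\omega}$ is a
polynomial in $\n$ of degree at most $2J+1$ when $P$ and all other
momenta are fixed. Its dependence on $P$ and on the other momenta is not
otherwise restricted.

Condition (i) holds with $\chi=0$ if $dW$ is invariant under charge
conjugation of each pion-emitting cluster separately. Indeed, conjugating
the cluster that contains $i$ reverses $e_ie_j$ and changes no momentum.
This covers neutral clusters, for which charge is conserved exactly, and
also independent emission from a fluctuating neutral fluid. If instead a
fixed net charge $Z$ is shared at random among a fixed number $N$ of
pions, then $\chi=(Z^2-N)/[N(N-1)]$.

Condition (ii) holds with $J=0$ for a decay into any number of particles
according to invariant phase space. It also holds with $J=0$ for thermal
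weights $\prod_{k\in c}e^{-\beta_c\cdot p_k}=e^{-\beta_c\cdot P_c}$,
where $\beta_c$ is the four-velocity divided by the temperature.
Cooper-Frye factors $\sigma_c\cdot p_k$ with timelike $\sigma_c$
\cite{CF} give $J=1$. So does the lowest-order amplitude for the
three-pion decay of a vector meson, which is linear in $q$. The two-pion
decay of a resonance with spin $S$ and any polarization gives $J=S$. For
a mixture of such clusters one takes the largest $J$.

Let us now define
\begin{equation}
D=\kappa U-B,\qquad \kappa=\frac{1+\chi}{1-\chi},
\end{equation}
and put $\delta_i(p)=E\,\delta^{(3)}(\mathbf{p}-\mathbf{p}_i)$. With sums
running over charged pions and brackets denoting the average with $dW$,
we have
\begin{equation}
B=\frac14\Big\langle\sum_{i\ne j}(1+e_ie_j)
\delta_i(p_1)\delta_j(p_2)\Big\rangle,\qquad
U=\frac14\Big\langle\sum_{i\ne j}(1-e_ie_j)
\delta_i(p_1)\delta_j(p_2)\Big\rangle .
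\end{equation}
Since $\kappa-1=(1+\kappa)\chi$, it follows that
\begin{equation}
D=\frac{1+\kappa}{4}\Big\langle\sum_{i\ne j}(\chi-e_ie_j)
\delta_i(p_1)\delta_j(p_2)\Big\rangle .
\label{Dgen}
\end{equation}
We average first over the charges at given momenta and grouping. By (i),
every pair from two different clusters drops out, and we are left with
\begin{equation}
D=\frac{1+\kappa}{4}\int d\mu(\omega)\sum_c\sum_{i\ne j\in c}
(\chi-e_ie_j)\int\prod_{k\ne i,j}\frac{d^3p_k}{E_k}\,
w_\omega\Big|_{p_i=p_1,\;p_j=p_2}.
\label{Dsame}
\end{equation}

Now let $\n$ vary at fixed $P$. Both pions belong to one cluster, so no
cluster momentum changes. Hence $G_\omega$, the decay weights of the
other clusters, and the domain of integration do not depend on $\n$. By
(ii), the integrand is a polynomial in $\n$ of degree at most $2J+1$, and
so is the integral.\footnote{The coefficients are integrable. In a
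finite-dimensional space of functions on the sphere they are bounded by a
constant times the angular integral of the modulus. As $w_\omega\ge0$,
that integral, summed over pairs and events, is bounded by the angular
integral of $2(U+B)$.} Finally, $D$ is even in $\n$, which removes the
odd harmonics. We obtain the selection rule
\begin{equation}
B(P,\n)=\kappa\,U(P,\n)-\sum_{l=0,2,\ldots,2J}\;\sum_{\nu=-l}^{l}
D_{l\nu}(P)\,Y_{l\nu}(\n).
\label{rule}
\end{equation}

No expansion in the inverse multiplicity has been made. The densities $U$
and $B$ may each contain harmonics of every order, generated by flow,
fluctuations, and conservation laws. According to Eq.~(\ref{rule}), all
those with $l>2J$ are common to $B$ and $\kappa U$. The rule is linear,
so it also holds after integration over a bin in $P$.\footnote{The
Gaussian pair weight of Ref.~\cite{AS} is not covariant. With respect to
$d^3p_1d^3p_2$ it is a function of $\mathbf{P}$ times a Gaussian in
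$\mathbf{p}_1-\mathbf{p}_2$. The same derivation applies to it with
$J=0$, if the spheres are replaced by the level ellipsoids of that
Gaussian at fixed $\mathbf{P}$.}

\section{Analytical reconstruction of the correlation baseline}
\label{sec:rec}

The coefficients $D_{l\nu}(P)$ depend on the production mechanism, but
they can be measured. On the caps, $D$ differs by at most $\epsilon$ from
the observable $\kappa U-L$. It remains to carry this information across
the belt.

Let us fix $P$ with $Q>Q_c$ and put $b=\sin\delta$, $0<\delta<\pi/2$.
Every direction in the belt lies on a great circle
\begin{equation}
\n(\theta)=\mathbf{e}_o\sin\theta+\mathbf{e}_\perp\cos\theta
\end{equation}
at some $|\theta|<\delta$. Here $\mathbf{e}_o$ is the out axis and
$\mathbf{e}_\perp$ is a unit vector orthogonal to it. For $J\ge1$ we
choose $2J+1$ nodes $\n_j=\n(\theta_j)$ and weights $h_j$,
$j=0,\ldots,2J$, by
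\begin{equation}
\cos\theta_j=\cos\delta\,\cos\frac{j\pi}{2J},\qquad
h_j(\theta)=\prod_{k\ne j}
\frac{\sin(\theta-\theta_k)}{\sin(\theta_j-\theta_k)} .
\label{nodes}
\end{equation}
The angles increase from $\theta_0=\delta$ to $\theta_{2J}=\pi-\delta$,
so all the nodes lie in a cap. For $J=0$ we take any one node $\n_0$ in a
cap and $h_0=1$. The reconstructed baseline is $\widehat B=L$ on the
caps, and in the belt it is
\begin{equation}
\widehat B(\n)=\kappa U(\n)-\sum_{j=0}^{2J}h_j(\theta)
\big[\kappa U(\n_j)-L(\n_j)\big].
\label{rec}
\end{equation}

To find its error we adapt the classical extremal argument for Chebyshev
polynomials \cite{Rivlin}. On the great circle, an even polynomial in
$\n$ of degree at most $2J$ equals $e^{-2iJ\theta}$ times a polynomial of
degree at most $2J$ in $e^{2i\theta}$. It is therefore fixed by its
values at the $2J+1$ distinct points $e^{2i\theta_j}$. The functions
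$h_j$ have the same form and satisfy $h_j(\theta_k)=\delta_{jk}$. Thus
Eq.~(\ref{rule}) gives $D(\n)=\sum_jh_j(\theta)D(\n_j)$, and
\begin{equation}
\widehat B(\n)-B(\n)=\sum_jh_j(\theta)\,[L(\n_j)-B(\n_j)].
\label{err}
\end{equation}

For $|\theta|<\delta$ all the differences $\theta-\theta_k$ lie in
$(-\pi,0)$. The numerator of $h_j$ is then a product of $2J$ negative
factors, while the denominator has $2J-j$ negative factors. Hence $h_j$
has the sign $(-1)^j$. Consider now the even polynomial of degree $2J$
\begin{equation}
t(\n)=T_J\!\left(\frac{1+b^2-2n_o^2}{1-b^2}\right)
=T_{2J}\!\left(\frac{\cos\theta}{\cos\delta}\right),
\end{equation}
where $T_J(\cos\varphi)=\cos J\varphi$. It satisfies $|t|\le1$ on the
caps and $t(\n_j)=(-1)^j$. Applying the interpolation formula to it, we
get $\sum_j|h_j(\theta)|=t(\n)$. Equations (\ref{tail}) and (\ref{err})
then yield, everywhere in the belt,
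\begin{equation}
|\widehat B(\n)-B(\n)|\le\epsilon\,t(\n)\le\epsilon\,\Lambda_J,
\qquad \Lambda_J=T_J\!\left(\frac{1+b^2}{1-b^2}\right).
\label{bound}
\end{equation}
The bound does not involve the strength, width, or shape of the
nonfemtoscopic correlations. For $\epsilon=0$ the reconstruction is
exact.

Let us show that no other procedure can guarantee a smaller error under
the same assumptions. Take a process obeying (i) and (ii), with baseline
$B_0$, in which some events contain no charged pions. Replace a part of
these events by events whose only charged pions are a like-sign pair
from one cluster. Choose their contribution to $B$ to be
$g(P)[\Lambda_J\pm t(\n)]$, which is nonnegative. Here
$0\le g\le\epsilon$ is a narrow bump that equals $\epsilon$ on the sphere
considered; other particles carry the remaining charge and four-momentum.
For both signs the new process obeys (i) and (ii), and $U$ is unchanged.
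The single-particle spectra of the two processes can be made equal by
adding events with one charged pion. Their baselines are
\begin{equation}
B_\pm=B_0+g\Lambda_J\pm g\,t ,
\end{equation}
and the same density $L=B_0+g\Lambda_J$ satisfies Eq.~(\ref{tail}) for
both. Any procedure gives one answer for these identical data, whereas
$B_+-B_-=2\epsilon\,t(\n)$. It must therefore err by at least
$\epsilon\,t(\n)$ in one of the two cases. Thus the first inequality in
Eq.~(\ref{bound}) is optimal at every point of the belt.

In the simplest case, $J=0$, we have $\Lambda_0=1$, and Eq.~(\ref{rec})
reads
\begin{equation}
C_{NF}(P,\n)=\kappa C^{+-}(P,\n)
-\big[\kappa C^{+-}(P,\n_0)-C^{\pm\pm}(P,\n_0)\big]
\frac{\rho_{mix}(P,\n_0)}{\rho_{mix}(P,\n)} .
\label{rec0}
\end{equation}
For higher $J$ the amplification of errors is moderate unless $Q$ is
close to $Q_c$. With $k_T=0.85$~GeV and $q_0=0.5$~GeV, we get
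$\Lambda_1=1.65$ and $\Lambda_2=4.4$ at $Q=0.2$~GeV, and $\Lambda_1=1.36$
and $\Lambda_2=2.7$ at $Q=0.3$~GeV. The one-dimensional baseline
$C_{NF}(k_T,q_{inv})$ is the ratio of the integrals of $\widehat B$ and
$\rho_{mix}$ over the bin.

The constant $\kappa$ equals unity for $\chi=0$. In general it is fixed
by the requirement that $\kappa U-L$ be a polynomial of degree $2J$ on
the caps. For $\epsilon=0$, two different values could meet this
requirement only if $U$ itself were such a polynomial on all caps. The
same requirement is a test of the assumptions, since a function on a
whole cap must be described by $(J+1)(2J+1)$ coefficients. If some nodes
fall outside the acceptance, any $2J+1$ distinct angles in
$[\delta,\pi-\delta]$ can be used, with $t$ replaced by $\sum_j|h_j|$.

Equation (\ref{rec}) remains useful when (i) or (ii) is violated. For any
process and any chosen $\kappa$, write $D=\Pi+r$, where $\Pi$ is an even
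polynomial of degree at most $2J$. Let $\mathcal{E}_J$ be the smallest
attainable value of $\max|r|$ on the sphere. The right-hand side of
Eq.~(\ref{err}) then acquires the term $r(\n)-\sum_jh_jr(\n_j)$, so that
\begin{equation}
|\widehat B-B|\le\epsilon\,\Lambda_J+(1+\Lambda_J)\,\mathcal{E}_J .
\label{robust}
\end{equation}
We bound $\mathcal{E}_J$ for a class of such processes in
Sec.~\ref{sec:models}. In the same way, if symmetrization with unobserved
pions \cite{PC,PM} shifts the measured $U$ by at most $\epsilon'$, the
bound increases by at most $\kappa\epsilon'(1+\Lambda_J)$.

\section{Continuation to the lowest relative momenta}

For $Q\le Q_c$ the belt covers the sphere, and some information on the
peak is needed. We fix $k_T$ and the rapidity and azimuth of the pair,
and assume that $L>0$ and
\begin{equation}
C_F=\Phi(x),\qquad x=\mathbf{q}^{T}\mathcal{R}\,\mathbf{q}.
\label{ell}
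\end{equation}
The positive definite matrix $\mathcal{R}$ of squared radii is unknown.
So is the profile $\Phi$, which need only be positive and continuously
differentiable for $x>0$. Gaussian, exponential, and L\'evy peaks with
ellipsoidal contours are special cases. We also assume that $x$ is not
constant on any sphere with $0<Q\le Q_c$. By Eq.~(\ref{lcms}), this
excludes only a diagonal $\mathcal{R}$ with $R_s=R_l=\gamma R_o$ at some
such $Q$.

Suppose that $B$ is known in a shell $Q_c<Q<Q_1$ in which $C_F$ is not
constant. Let $(B,\Phi,\mathcal{R})$ and
$(\tilde B,\tilde\Phi,\tilde{\mathcal{R}})$ both satisfy
Eqs.~(\ref{rule}) and (\ref{ell}) with the same $U$, $L$, and $\kappa$,
and let $B=\tilde B$ in the shell. There the two functions $C_F$ coincide
and have a nonzero gradient on an open set. On this set
$\mathcal{R}\mathbf{q}$ is parallel to $\tilde{\mathcal{R}}\mathbf{q}$.
The matrix $\mathcal{R}^{-1}\tilde{\mathcal{R}}$ thus has an open set of
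eigenvectors and is a multiple of unity. Absorbing the multiple in
$\tilde\Phi$, we may put $\tilde{\mathcal{R}}=\mathcal{R}$.

Let $Q_*\le Q_c$ be the smallest nonnegative number such that
$B=\tilde B$ for $Q_*<Q<Q_1$, and suppose that $Q_*>0$. The values of $x$
on a sphere fill an interval whose ends depend continuously on $Q$. At
$Q_*$ this interval has positive length, so the intervals for all $Q$
near $Q_*$ contain a common open interval $I$. The spheres with $Q>Q_*$
show that $\Phi=\tilde\Phi$ on $I$. On every sphere near $Q_*$, the
difference $B-\tilde B=L/\Phi-L/\tilde\Phi$ then vanishes on the nonempty
open set where $x\in I$. By Eq.~(\ref{rule}) this difference is a
polynomial in $\n$, so it vanishes on the whole sphere. This contradicts
the choice of $Q_*$. Hence $Q_*=0$: the baseline and the femtoscopic
correlation function are uniquely determined for all $0<Q\le Q_c$.

The continuation can be carried out explicitly, with control of errors,
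once the ratios of the radii are given. Let $\mathcal{R}$ be diagonal,
and let $1/\Phi$ be known with an error at most $\eta$ for
$x\ge R_o^2q_1^2$; initially $q_1=q_0$. Choose $b<1$ and take the sphere
with $b\gamma Q=q_1$. On its caps $x\ge R_o^2q_1^2$, so $B=L/\Phi$ is
known there within $\eta\max L$. We use these values in place of
$L(\n_j)$ in Eq.~(\ref{rec}) and obtain $1/\Phi=B/L$ on the whole sphere,
which reaches down to $x=R_s^2Q^2$. By Eq.~(\ref{bound}), one step
amounts to
\begin{equation}
q_1\to\frac{R_s}{b\gamma R_o}\,q_1,\qquad
\eta\to\Lambda_J\frac{\max L}{\min L}\,\eta .
\end{equation}
Since $\gamma$ grows as $Q$ decreases, $q_1$ falls at least geometrically
if $R_s<b\gamma R_o$ at the first step. In the example with
$k_T=0.85$~GeV and $q_0=0.5$~GeV, one has $\gamma\approx6$ throughout
$Q\le Q_c$.

\section{Analytical models for minijets, fluctuations, and nonlocal
charge conservation}
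\label{sec:models}

Let us return to the ambiguity pointed out in Ref.~\cite{AS}. Suppose
that minijet $c$ emits $N_c$ positive and $N_c$ negative pions
independently, with the normalized spectrum
$f_c(p)\propto e^{-\beta_c\cdot p}$. The joint distribution of all $N_c$
and $\beta_c$ is arbitrary. With $F_\omega=\sum_cN_cf_c$, counting of
pairs gives
\begin{equation}
U=\langle F_\omega(p_1)F_\omega(p_2)\rangle,\qquad B=U-H,\qquad
H(P)=\Big\langle\sum_cN_cf_c(p_1)f_c(p_2)\Big\rangle .
\label{jets}
\end{equation}
A single minijet contributes to $U$ and $B$ with the weights $N_c^2$ and
$N_c(N_c-1)$. The two cluster terms therefore need not have the same
shape when the cluster size is correlated with $\beta_c$. For instance,
clusters with $N_c=1$ contribute to one term only. The equal-shape
assumption of Ref.~\cite{CMS1} can thus fail in a model for which
Eq.~(\ref{rule}) is exact with $J=0$.

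Now consider a fluctuating source which, for the same $\omega$, emits
pions of each sign as independent Poisson processes with mean spectrum
$F_\omega$. It has the same single-particle spectrum and the same $U$ as
the minijet model, but $B=U$.\footnote{A related equivalence between
cluster processes and Poisson processes with random intensity is known in
statistics \cite{Bartlett}.} If an event is of the first kind with
probability $s$ and of the second kind otherwise, then
\begin{equation}
B=U-sH,\qquad 0\le s\le1,
\end{equation}
and $U$ does not depend on $s$. The ambiguity is therefore exact: even
perfect single-particle and unlike-sign spectra leave an error of at
least $H/2$ in the worst case. However, all these mixtures obey (i) and
(ii) with $\chi=0$ and $J=0$. Equation (\ref{rec0}) gives their baseline
within $\epsilon$, whatever the values of $s$ and $H$.

Next we drop condition (i) and allow the balancing charges to come from
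different sources, as they do after charge diffusion. Let
\begin{equation}
w_\omega=G_\omega\Big(\sum_kp_k\Big)\prod_ke^{-\beta_k\cdot p_k},
\end{equation}
where each particle has its own $\beta_k$, and $G_\omega$ may again
impose exact conservation of four-momentum. The charges may be correlated
with each other and with the $\beta_k$ in any way. Let $\chi_{ij}$ be the
average of $e_ie_j$ at given $G_\omega$ and $\{\beta_k\}$. We have
\begin{equation}
\beta_i\cdot p_1+\beta_j\cdot p_2
=\tfrac12(\beta_i+\beta_j)\cdot P-\mathbf{a}_{ij}\cdot\n,\qquad
\mathbf{a}_{ij}=\tfrac12Q\,
(\boldsymbol{\beta}_i^*-\boldsymbol{\beta}_j^*),
\end{equation}
where the star denotes the spatial part in the pair rest frame. The
integral over the other particles depends on $p_1$ and $p_2$ only through
$P$. Hence Eq.~(\ref{Dgen}) with $\kappa=1$ and $\chi=0$ gives
\begin{equation}
D=-\int d\mu(\omega)\sum_{i<j}\chi_{ij}\,W_{ij}(P)
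\cosh(\mathbf{a}_{ij}\cdot\n),\qquad W_{ij}\ge0 .
\label{cosh}
\end{equation}

Since $(2J+2+2k)!\ge(2J+2)!\,(2k+1)!$ for $k\ge0$, the remainder of the
Taylor series satisfies
\begin{equation}
0\le\cosh(\mathbf{a}\cdot\n)-\sum_{k=0}^{J}
\frac{(\mathbf{a}\cdot\n)^{2k}}{(2k)!}
\le\frac{a^{2J+2}}{(2J+2)!}\,\frac{\sinh a}{a},\qquad a=|\mathbf{a}|.
\end{equation}
Adding half of this upper bound to the Taylor polynomial halves the
error. Therefore
\begin{equation}
\mathcal{E}_J\le\frac{1}{2\,(2J+2)!}\int d\mu(\omega)\sum_{i<j}
|\chi_{ij}|\,W_{ij}\,a_{ij}^{2J+2}\,\frac{\sinh a_{ij}}{a_{ij}} .
\label{EJ}
\end{equation}
Only pairs with correlated charges enter here. Suppose that for these
pairs $a_{ij}\le a$ and $\chi_{ij}<0$, as for balancing partners. The
angular average of $\cosh(\mathbf{a}_{ij}\cdot\n)$ is
$\sinh a_{ij}/a_{ij}$. Comparing Eq.~(\ref{EJ}) with Eq.~(\ref{cosh}) and
using Eq.~(\ref{robust}), we obtain
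\begin{equation}
|\widehat B-B|\le\epsilon\,\Lambda_J
+(1+\Lambda_J)\,\frac{a^{2J+2}}{2\,(2J+2)!}\,\bar D ,
\label{final}
\end{equation}
where $\bar D$ is the angular average of $U-B$.

Because $\Lambda_J\le[(1+b)/(1-b)]^J$, the last term tends to zero with
growing $J$ for any $a$. It can be small already at $J=1$. For
illustration, take a temperature of $0.15$~GeV, and let the spatial
four-velocities of the two sources differ by at most unity in the pair
rest frame. At $Q=0.2$~GeV this gives $a=2/3$. With $\Lambda_1=1.65$ as
above, the last term of Eq.~(\ref{final}) is $0.011\,\bar D$. By
comparison, the use of the unlike-sign density itself as the baseline
gives an average error $\bar D$.

\section{Conclusions}

We have shown that, under conditions (i) and (ii), the like-sign baseline
and the unlike-sign pair density share all harmonics with $l>2J$ in the
pair rest frame, up to one constant factor. The remaining harmonics are
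fixed by like-sign pairs with the same total four-momentum and large
$q_o$. The resulting formula (\ref{rec}) replaces the fitted Gaussian
two-particle model of Ref.~\cite{AS} by a relation that holds for
clusters of any size and momentum distribution, for any event-by-event
fluctuations of the spectra, and with exact energy-momentum conservation.
It needs neither the common shape nor the simulated conversion rules of
the present cluster subtraction methods, and its error bound is optimal.
In particular, one does not have to choose between minijets and
hydrodynamic fluctuations in order to find the baseline.

The result is conditional on its assumptions. Conditions (i) and (ii) are
not derived from QCD, and they need not be exact for string fragmentation
or sequential resonance decays. Equation (\ref{robust}) applies to these
cases too, but we have bounded $\mathcal{E}_J$ only for thermal sources.
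The peak must also fall off in $q_o$. If $C_F$ depended on $q_{inv}$
alone, there would be no directions free of it inside the peak, and
nothing would be gained. Whether a small $J$ suffices in $p+p$ collisions
is an experimental question. A first test is the angular dependence of
$\kappa U-L$ at large $q_o$, which requires only the three-dimensional
pair spectra used in existing analyses.

\end{document}
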